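\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\rk}{\mathrm k}
\newcommand{\ii}{\mathrm i}
\newcommand{\g}{\mathfrak g}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RN}{\mathrm N}
\newcommand{\RB}{\bar{\mathrm B}}
\newcommand{\oL}{\operatorname{L}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
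\newcommand{\sym}{\operatorname{sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\od}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\sg}{{}^\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Period relations by integration by parts]{Period relations for
$\GL(n)\times\GL(n-1)$ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the period relations of Li, Liu and Sun for critical
values of Rankin-Selberg L-functions for $\GL(n)\times\GL(n-1)$ over any number
field, including the reciprocity law. The archimedean period relation is
obtained by integrating by parts in the Kirillov model and comparing the leading
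coefficients of two polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conjectures of Deligne \cite{D} and Blasius \cite{Bl} predict how the critical
values of a Rankin-Selberg L-function depend on the critical place and on a
finite order twist. For $\GL(n)\times\GL(n-1)$, Li, Liu and Sun \cite{LLS}
established an automorphic form of this prediction over every number field. The
difficult part of their theorem is an identity between archimedean zeta
integrals. The purpose of this article is to prove that identity by a short
direct argument, and to deduce the theorem from it.

\subsection{Whittaker periods}
Let $\rk$ be a number field, with integers $\CO_\rk$, adeles
$\A=\A_f\times\rk_\infty$ and set of complex embeddings $\CE_\rk$. Write
$\sgn_\infty$ for the product of the sign characters at the real places.

An automorphic representation $\Pi=\Pi_f\otimes\Pi_\infty$ of $\GL_m(\A)$ is
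called \emph{tamely isobaric} if it is parabolically induced from a product of
cuspidal representations that become unitary after twisting by one and the same
real power of $\abs{\det}$. Cuspidal representations are included. If $\Pi$ is
also regular algebraic \cite{Clo}, it has a \emph{coefficient system} $F_\mu$.
This is the irreducible algebraic representation of $\GL_m(\rk\otimes_\Q\C)$, of
highest weight $\mu=(\mu^\iota_1\geq\dots\geq\mu^\iota_m)_{\iota\in\CE_\rk}$, for
which $F_\mu^\vee\otimes\Pi_\infty$ has nonzero cohomology. The central character
$\varepsilon_{\Pi_\infty}$ of $F_\mu^\vee\otimes\Pi_\infty$ is quadratic. For
$\sigma\in\Aut(\C)$ there is a representation $\sg\Pi$ of the same kind whose
finite part is the $\sigma$-conjugate of $\Pi_f$. The stabilizer of $\Pi_f$ in
$\Aut(\C)$ cuts out a number field $\Q(\Pi)$.

Let $\varepsilon$ be a quadratic character of $\rk_\infty^\times$, which for odd
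$m$ is required to be $\varepsilon_{\Pi_\infty}\sgn_\infty^{(m-1)(m-2)/2}$. The
Whittaker periods $\Omega_\varepsilon(\sg\Pi)\in\C^\times$ compare the rational
structure of the Whittaker model with that of Betti cohomology in the bottom
degree. They were introduced by Raghuram and Shahidi \cite{RS} and canonically
normalized in \cite{LLS}. The definition is recalled in Section~\ref{s:per}.

\subsection{Period relations}
Let $n\geq2$. Let $\Pi$ be a cuspidal representation of $\GL_n(\A)$ and $\Sigma$
a tamely isobaric representation of $\GL_{n-1}(\A)$, both regular algebraic, with
coefficient systems $F_\mu$ and $F_\nu$. An integer $j$ is \emph{balanced} if
\[
 \Hom_{\GL_{n-1}(\rk\otimes_\Q\C)}
 \big(F_\mu^\vee\otimes F_\nu^\vee,\ \otimes_{\iota\in\CE_\rk}{\det}^j\big)\neq0 .
\]
Assume that a balanced integer exists. Then $\frac12+j$ is a critical place of
$\Pi\times\Sigma$ exactly when $j$ is balanced \cite[Theorem 2.21]{Rag2}. For such
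$j$ put
\[
 \Omega_{\mu,\nu,j}:=\ii^{\,j\frac{n(n-1)}2[\rk:\Q]
 +\sum_{\iota\in\CE_\rk}\sum_{i=1}^{n-1}(n-i)(\mu_i^\iota+\nu_i^\iota)},
 \qquad \ii:=\sqrt{-1}.
\]
Let $\chi$ be a Hecke character of finite order. Let
$\varepsilon_n,\varepsilon_{n-1}$ be the quadratic characters determined by
$\varepsilon_n\varepsilon_{n-1}=\chi_\infty\sgn_\infty^j$ together with
\[
 \varepsilon_{n-1}=\varepsilon_{\Sigma_\infty}\sgn_\infty^{\frac{(n-2)(n-3)}2}
 \quad(n\text{ even}),\qquad
 \varepsilon_{n}=\varepsilon_{\Pi_\infty}\sgn_\infty^{\frac{(n-1)(n-2)}2}
 \quad(n\text{ odd}).
\]
Write $\oL(s,\Pi\times\Sigma\times\chi)$ for the completed L-function,
$\chi_\Sigma$ for the central character of $\Sigma$, and $\CG$ for the Gauss sum
\eqref{gauss}. We shall prove the following, which is \cite[Theorem 1.2]{LLS}.

\begin{thm}\label{main}
For every critical place $\frac12+j$, the quotient
\[
 \oL^*_j(\Pi,\Sigma,\chi):=
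 \frac{\oL(\frac12+j,\Pi\times\Sigma\times\chi)}
 {\Omega_{\mu,\nu,j}\cdot\CG(\chi_\Sigma)\cdot\CG(\chi)^{\frac{n(n-1)}2}\cdot
 \Omega_{\varepsilon_n}(\Pi)\cdot\Omega_{\varepsilon_{n-1}}(\Sigma)}
\]
lies in the compositum $\Q(\Pi)\Q(\Sigma)\Q(\chi)$, and
\begin{equation}\label{recip}
 \sigma\big(\oL^*_j(\Pi,\Sigma,\chi)\big)=\oL^*_j(\sg\Pi,\sg\Sigma,\sg\chi)
 \qquad\text{for all }\sigma\in\Aut(\C).
\end{equation}
\end{thm}

\begin{rmk}\label{measures}
The canonical periods involve a Haar measure on the upper unitriangular group
$\RN_{n-1}(\rk_\infty)$. We take the one for which $\RN_{n-1}(\CO_\rk)$ has
covolume one, so that the matching measure on $\RN_{n-1}(\A_f)$ is rational. The
arXiv text of \cite{LLS} takes the self-dual measure, which is
$\abs{d_\rk}^{(n-1)(n-2)/4}$ times ours, where $d_\rk$ is the discriminant. The
matching measure at the finite places then need not be rational, a point that
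does not seem to be recorded there. With that choice our proof gives
Theorem~\ref{main} with the L-value multiplied by $\abs{d_\rk}^{(n-1)(n-2)/4}$.
This constant depends only on $\rk$ and $n$.
\end{rmk}

Three local results enter the proof. Sun's non-vanishing theorem \cite{Sun}, for
trivial coefficients only, is needed to define the periods. A change of variables
at the finite places produces the Gauss sums. The archimedean period relation
(Theorem~\ref{arch}) produces $\Omega_{\mu,\nu,j}$, and it is here that our
argument is new.

The idea is as follows. After translation to trivial coefficients, the zeta
integral attached to $(\mu,\nu,j)$ is the integral of a certain derivative of a
Whittaker function. Integration by parts shows that it equals $P(s)$ times the
zeta integral for trivial coefficients. Here $P$ is a polynomial with leading
term $(s/2\pi\ii)^D$, and $D$ is the local exponent in $\Omega_{\mu,\nu,j}$. The
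quotient of the two L-factors is a polynomial $Q$ with leading term $(s/2\pi)^D$.
The ratio $P/Q$ compares two normalized zeta integrals, so it is entire. Hence it
is the constant $\ii^{-D}$. No lower coefficient of $P$ has to be computed.

We now comment on earlier work. The case $n=2$ goes back to Shimura \cite{Sh} and
was completed by Hida \cite{Hi}. For general $n$ and a fixed critical place,
rationality with an undetermined archimedean constant was developed in
\cite{KMS,Mah,Rag1,Rag2,G}. Partial or conditional results for varying $j$ are in
\cite{Jan1,HR,GL}. The following works are the closest to ours.
\begin{itemize}
\item The formulation of the archimedean period relation by translation, and the
canonical periods, are due to \cite{LLS}; translation also appears in \cite{Sun}.
The proof in \cite{LLS} lifts the problem to principal series. It then applies
the main theorem of a separate paper \cite{LLSS}, which compares Rankin-Selberg
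integrals with integrals over an open orbit, continues that comparison in the
inducing parameters, and evaluates a product of gamma and epsilon factors over
$\R$ and over $\C$. We need none of these steps. Jin, Liu and Sun \cite{JLS}
extend the relation to all generic cohomological representations and to
$\GL(n)\times\GL(n)$.
\item Over totally imaginary fields, Hara, Miyazaki and Namikawa \cite{HMN}
obtain finer integrality results from the explicit integrals of \cite{IM}.
\item Januszewski \cite{Jan2} shows by $\mathcal D$-module methods that a
cohomologically induced functional is a polynomial multiple of the normalized
Rankin-Selberg integral. The modular symbols are not computed there.
\end{itemize}
The filtration in Section~\ref{s:proof} is a concrete form of the one in
Kostant's theory of Whittaker modules \cite{Ko}, and the test vectors are those
of Jacquet and Kemarsky \cite{J2,Ke}. The passage from local to global follows
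\cite{Har,Mah,Rag1,LLS}, and we claim no novelty for it.

Section~\ref{s:trans} constructs the translation map. The archimedean period
relation is stated in Section~\ref{s:arch} and proved in Section~\ref{s:proof}.
Section~\ref{s:fin} treats the finite places, Section~\ref{s:per} the periods,
and Section~\ref{s:glob} completes the proof of Theorem~\ref{main}.

\section{Cohomological representations and translation}\label{s:trans}

In Sections~\ref{s:trans}--\ref{s:proof}, $\K$ is $\R$ or $\C$, $\CE_\K$ is its
set of continuous complex embeddings, and
$\K_\C:=\K\otimes_\R\C=\prod_{\iota\in\CE_\K}\C$. The character $\sgn$ of
$\K^\times$ is the sign if $\K=\R$ and is trivial if $\K=\C$. Representations of
real groups are Casselman-Wallach representations, and functionals are
continuous.

\subsection{Cohomological representations}
Let $\RN_m\subset\GL_m$ be the upper unitriangular group and $\RB_m$ the lower
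triangular group. Put
\begin{equation}\label{psi}
 \psi(x):=e^{2\pi\ii\sum_\iota\iota(x)}\quad(x\in\K),\qquad
 \psi_m(u):=\psi\Big((-1)^m\sum_ku_{k,k+1}\Big)\quad(u\in\RN_m(\K)).
\end{equation}
An irreducible generic representation of $\GL_m(\K)$ has a unique
$\psi_m$-Whittaker functional up to scalar \cite{Sha}.

For a dominant weight $\mu\in(\Z^m)^{\CE_\K}$, let $F_\mu$ be the corresponding
representation of $\GL_m(\K_\C)$. Fix a highest weight vector $v_\mu\in F_\mu$ and
the lowest weight vector $v_\mu^\vee\in F_\mu^\vee$ with
$\langle v_\mu,v_\mu^\vee\rangle=1$. Let $\CR(\mu)$ be the set of irreducible,
generic, essentially unitarizable representations $\pi_\mu$ such that
$F_\mu^\vee\otimes\pi_\mu$ has nonzero continuous cohomology for $\GL_m(\K)^0$.
We assume that it is nonempty, and use two standard facts.
\begin{itemize}
\item[(C1)] The set $\CR(\mu)$ is one orbit under twisting by $\sgn\circ\det$. It
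has two elements if $\K=\R$ and $m$ is odd, and one otherwise. With
$\tilde\mu_i^\iota:=\mu_i^\iota+\frac{m+1}2-i$, the Langlands parameter of
$\pi_\mu$ restricts on $\C^\times$ to
$\bigoplus_iz^{\tilde\mu_i^\iota}\bar z^{\tilde\mu_{m+1-i}^{\bar\iota}}$. See
\cite[Section 3]{Clo}.
\item[(C2)] In the decomposition of $F_\mu^\vee\otimes\pi_\mu$ by generalized
infinitesimal characters, the summand with the infinitesimal character of the
trivial representation is irreducible and lies in $\CR(0_m)$, where $0_m$ is the
zero weight. The other summands have no cohomology. This is the translation
principle together with Wigner's lemma; see \cite[Chapter VII]{KV} and
\cite[Section 5]{VZ}.
\end{itemize}
Let $\pi_{0_m}$ be the member of $\CR(0_m)$ given by (C2). Fix nonzero Whittaker
functionals $\lambda_\mu$ on $\pi_\mu$ and $\lambda_{0_m}$ on $\pi_{0_m}$.

\subsection{The translation map}
The next statement is \cite[Proposition 2.1]{LLS}. Our proof keeps the idea of
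multiplying by a matrix coefficient, but uses a theorem of Kostant in place of
principal series.

\begin{prp}\label{trans}
There is a unique homomorphism $\jmath_\mu:\pi_{0_m}\to F_\mu^\vee\otimes\pi_\mu$
with $(v_\mu\otimes\lambda_\mu)\circ\jmath_\mu=\lambda_{0_m}$. It induces an
isomorphism in cohomology.
\end{prp}

\begin{proof}
The functional $v_\mu\otimes\lambda_\mu$ is $\psi_m$-equivariant. By (C2) it
suffices to show that it is nonzero on the summand $\pi_{0_m}$.

Let $\g=\mathfrak{gl}_m(\K_\C)$ act on functionals contragrediently, and on smooth
functions on the open cell $U=\RB_m(\K)\RN_m(\K)$ by right derivatives. Let $\rho$
be half the sum of the positive roots. For an integral weight $\beta$, viewed as a
character $b\mapsto b^\beta$ of $\RB_m(\K)$, put
$f_\beta(bu):=b^\beta\psi_m(u)^{-1}$. This is a Whittaker vector for $\psi_m^{-1}$
with infinitesimal character $\beta+\rho$.

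By \cite[Theorem 3.1]{Ko}, the annihilator in $U(\g)$ of a nonzero Whittaker
vector with an infinitesimal character depends only on that character and on the
nondegenerate character of $\RN_m$. So $\lambda_\mu\mapsto f_{-\mu-2\rho}$ defines
a $\g$-map $U(\g)\lambda_\mu\to C^\infty(U)$. Multiplying by the functions
$g\mapsto\langle gv,v_\mu^\vee\rangle$, $v\in F_\mu$, we obtain a $\g$-map
\[
 F_\mu\otimes U(\g)\lambda_\mu\to C^\infty(U),\qquad
 v_\mu\otimes\lambda_\mu\mapsto f_{-2\rho}.
\]
Now $f_{-2\rho}\ne0$ has the infinitesimal character of the trivial
representation. Hence $v_\mu\otimes\lambda_\mu$ has a nonzero component for that
character, which is what we had to show.
\end{proof}

\section{The archimedean period relation}\label{s:arch}

\subsection{Balanced coefficient systems}
Let $n\geq2$ and $G:=\GL_n(\K)\times\GL_{n-1}(\K)$. Embed $H:=\GL_{n-1}(\K)$ in
$G$ by $h\mapsto(\diag(h,1),h)$. Write $G_\C$, $H_\C$ for the groups of
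$\K_\C$-points. Put
\[
 N:=\RN_n(\K)\times\RN_{n-1}(\K),\qquad \psi_N:=\psi_n\otimes\psi_{n-1},\qquad
 N_H:=\RN_{n-1}(\K)\subset H,
\]
so that $\psi_N$ is trivial on $N_H$. Let $\pi_\mu\in\CR(\mu)$ and
$\pi_\nu\in\CR(\nu)$ be representations of the two factors of $G$. For
$\xi=(\mu,\nu)$ we write $F_\xi$, $v_\xi$, $v_\xi^\vee$, $\pi_\xi$, $\lambda_\xi$,
$\jmath_\xi$ for the (completed) tensor products of the objects of
Section~\ref{s:trans}, and we put $\xi_0:=(0_n,0_{n-1})$.

Let $\delta:=\otimes_\iota\det$, a character of $H_\C$. Its restriction to $H$ is
$\sgn(\det)\abs{\det}_\K$. Fix $j\in\Z$ with
$\Hom_{H_\C}(F_\xi^\vee,\delta^j)\ne0$. By the branching rule this means that
$-\mu^\iota_{n+1-k}\geq\nu_k^\iota+j\geq-\mu^\iota_{n-k}$ for all $k$ and $\iota$.
Thus the integers $d^\iota_{ik}:=\mu_i^\iota+\nu_k^\iota+j$ satisfy
\begin{equation}\label{bal}
 d^\iota_{ik}\geq0\quad\text{if }i+k\leq n,\qquad
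 d^\iota_{ik}\leq0\quad\text{if }i+k>n .
\end{equation}
Put
\begin{equation}\label{D}
 D:=\sum_{\iota}\sum_{i+k\leq n}d^\iota_{ik}
 =j\frac{n(n-1)}2[\K:\R]+\sum_\iota\sum_{i=1}^{n-1}(n-i)(\mu_i^\iota+\nu_i^\iota).
\end{equation}

Identify column vectors of length $n$ with polynomials of degree less than $n$,
using the basis $1,T,\dots,T^{n-1}$. Put $\epsilon:=(-1)^n$. Let
$z_n\in\RN_n(\Z)$ be the matrix of $p(T)\mapsto p(T-\epsilon)$, and let
$z:=(z_n,1)\in N$.

\begin{lem}\label{phi}
There is a unique $\phi_{\xi,j}\in\Hom_{H_\C}(F_\xi^\vee,\delta^j)$ such that
$\phi_{\xi,j}(zv_\xi^\vee)=1$.
\end{lem}

\begin{proof}
Suppose that $X\in\mathfrak{gl}_{n-1}(\C)$ is lower triangular and that
$z_n^{-1}\diag(X,0)z_n$ is lower triangular too. Then $\diag(X,0)$ preserves
divisibility by each power of $T$ and by each power of $T-\epsilon$. So the basis
vectors $T^a(T-\epsilon)^{n-1-a}$, $0\le a\le n-1$, are eigenvectors. They have
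degree $n-1$, whereas the image of $\diag(X,0)$ has degree at most $n-2$. Hence
$X=0$.

As $(n-1)^2=\binom n2+\binom{n-1}2$, it follows that
$H_\C\,z\,(\RB_n\times\RB_{n-1})(\K_\C)$ is Zariski open in $G_\C$. If an element
$\phi$ of the Hom space kills $zv_\xi^\vee$, then $\phi(gv_\xi^\vee)=0$ on this
open set, and so $\phi=0$. The lemma follows because the Hom space is nonzero.
\end{proof}

\subsection{Rankin-Selberg integrals and the period relation}
Fix an invariant measure on $N_H\backslash H$. For a quadratic character $\eta$ of
$\K^\times$ and $f\in\pi_\xi$, put
\[
 \oZ^\circ_\xi(f,s,\eta):=\frac1{\oL(s,\pi_\mu\times\pi_\nu\times\eta)}
 \int_{N_H\backslash H}\lambda_\xi(hf)\,\eta(\det h)\abs{\det h}_\K^{s-\frac12}\od h .
\]
We use the following three theorems.
\begin{itemize}
\item[(A1)] The integral converges absolutely for $\operatorname{Re}s$ large, and
$\oZ_\xi^\circ(f,s,\eta)$ extends to an entire function. For each $s\in\C$ it is a
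nonzero continuous functional of $f$ \cite[Section 2]{J1}.
\item[(A2)] For each character $\omega$ of $H$ we have
$\dim\Hom_H(\pi_\xi,\omega)\leq1$ \cite{AG,SZ}.
\item[(A3)] Every smooth function on $H$ that is left $\psi_n$-equivariant under
$N_H$ and compactly supported modulo $N_H$ has the form
$W_f(h):=\lambda_{0_n}(\diag(h,1)f)$ for some $f\in\pi_{0_n}$. See
\cite[Proposition 5]{J2} for $\R$ and \cite[Theorem 1]{Ke} for $\C$.
\end{itemize}

\begin{lem}\label{Lfactor}
The factor $\oL(s,\pi_\mu\times\pi_\nu\times\eta)$ does not depend on $\eta$, and
\[
 Q(s):=\frac{\oL(s+j,\pi_\mu\times\pi_\nu)}{\oL(s,\pi_{0_n}\times\pi_{0_{n-1}})}
\]
is a polynomial with leading term $(s/2\pi)^D$.
\end{lem}

\begin{proof}
Put $p^\iota_{ik}:=\tilde\mu_i^\iota+\tilde\nu_k^\iota+j
=d^\iota_{ik}+n+\frac12-i-k$. By \eqref{bal} this is positive if $i+k\leq n$ and
negative otherwise. By (C1), the parameter of
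$\pi_\mu\times\pi_\nu\times\eta\abs{\cdot}_\K^j$ restricts on $\C^\times$ to the
sum of the characters $z^p\bar z^q$ with
$(p,q)=(p^\iota_{ik},p^{\bar\iota}_{n+1-i,n-k})$. In each of them exactly one
exponent is positive. In particular $p\ne q$, so for $\K=\R$ the parameter is a
sum of two-dimensional representations induced from these characters.

Each irreducible summand has L-factor $\Gamma_\C(s+\max\{p,q\})$, where
$\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$ \cite{Kn}. Therefore
\[
 \oL(s+j,\pi_\mu\times\pi_\nu\times\eta)
 =\prod_\iota\prod_{i+k\leq n}\Gamma_\C\big(s+n+\tfrac12-i-k+d^\iota_{ik}\big).
\]
The same formula applies to $\xi_0$ and $j=0$, with all $d^\iota_{ik}=0$. Now use
$\Gamma_\C(s+1)=\frac s{2\pi}\Gamma_\C(s)$.
\end{proof}

\begin{thm}\label{arch}
For all $s\in\C$, we have the equality of functionals on $\pi_{\xi_0}$
\[
 \big(\phi_{\xi,j}\otimes\oZ_\xi^\circ(\cdot,s+j,\eta)\big)\circ\jmath_\xi
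 =\ii^{-D}\cdot\oZ_{\xi_0}^\circ(\cdot,s,\eta\sgn^j).
\]
\end{thm}

This is \cite[Theorem 4.1]{LLS}, except that $\phi_{\xi,j}$ is normalized there at
another point of the open orbit, and the constant accordingly differs by a sign.

\section{Proof of the archimedean period relation}\label{s:proof}

\subsection{Symbols of generalized Whittaker functionals}
Write elements of $N$ as $\mathbf u=(u,u')$. Let $\C[N]$ be the polynomial ring in
the coordinates $\iota(u_{pq})$ and $\iota(u'_{pq})$, $p<q$, graded by giving these
degree $q-p$. The grading comes from conjugation by
\[
 \tau(t):=\diag(t^{n-1},\dots,t^2,t)\in H\qquad(t\in\R^\times),
\]
which multiplies each matrix unit $E_{pq}^\iota$, in either factor of the
complexified Lie algebra of $G$, by $t^{q-p}$. Consequently right translation by
an element of $N$ does not change the top degree part of a polynomial, and the
right derivative along $E^\iota_{pq}$, $p<q$, lowers degrees by $q-p$.

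For a functional $y$ on $\pi_{\xi_0}$ and $\mathbf u\in N$, put
$y^{\mathbf u}:=\psi_N(\mathbf u)^{-1}\,y\circ\mathbf u$. Then
\begin{equation}\label{cocycle}
 y^{\mathbf u\mathbf v}=(y^{\mathbf u})^{\mathbf v}.
\end{equation}
Let $\CY_d$ be the space of those $y$ for which $\mathbf u\mapsto y^{\mathbf u}$
is a polynomial of degree at most $d$, with functionals as coefficients. Comparing
the parts of degree $d$ in $\mathbf u$ in \eqref{cocycle}, we see that the
coefficients in degree $d$ are Whittaker functionals. Hence for $y\in\CY_d$,
\[
 y^{\mathbf u}=\sym_d(y)(\mathbf u)\,\lambda_{\xi_0}+(\text{terms of degree}<d)
\]
for a unique homogeneous $\sym_d(y)\in\C[N]$ of degree $d$, the \emph{symbol} of
$y$. The kernel of $\sym_d$ is $\CY_{d-1}$, where $\CY_{-1}=0$.

Let $e_m:=\sum_pE_{p+1,p}$ be the lower shift matrix of size $m$, and put
\[
 x:=ue_nu^{-1},\qquad x':=u'e_{n-1}u'^{-1}.
\]
For $1\leq l\leq k\leq n-1$ and $\iota\in\CE_\K$ consider the Lie algebra elements
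\[
 A^\iota_{kl}:=(E^\iota_{kl},E^\iota_{kl}),\qquad B^\iota_{kl}:=(0,E^\iota_{kl}).
\]
Give both of them the \emph{weight} $k-l+1$, and attach to them the polynomials
\[
 m(A^\iota_{kl}):=2\pi\ii\epsilon\cdot\iota(x_{lk}-x'_{lk}),\qquad
 m(B^\iota_{kl}):=-2\pi\ii\epsilon\cdot\iota(x'_{lk}),
\]
which are homogeneous of degree $k-l+1$.

\begin{lem}\label{symbol}
Let $X$ be one of these elements, of weight $w$, and let $y\in\CY_d$. Then
$y\circ X\in\CY_{d+w}$ and $\sym_{d+w}(y\circ X)=m(X)\sym_d(y)$. Moreover, the
polynomials $m(X)$ generate the algebra $\C[N]$.
\end{lem}

\begin{proof}
We first take $X=(E^\iota_{kl},0)$, and suppress $\iota$. We have
\[
 (y\circ X)^{\mathbf u}=y^{\mathbf u}\circ\Ad(u^{-1})X
 =\sum_{p,q}(u^{-1})_{pk}\,u_{lq}\cdot y^{\mathbf u}\circ E_{pq},
\]
and $(u^{-1})_{pk}u_{lq}$ is homogeneous of degree $w-1+q-p$. So the terms with
$p\geq q$ have degree less than $d+w$. For $p<q$, differentiating \eqref{cocycle}
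in $\mathbf v$ gives
\[
 y^{\mathbf u}\circ E_{pq}=\mathrm d\psi_n(E_{pq})\,y^{\mathbf u}
 +\partial_{pq}\,y^{\mathbf u},
\]
where $\partial_{pq}$ is the right derivative along $E_{pq}$. As $\partial_{pq}$
lowers degrees by $q-p$, the second summand again contributes only in degrees less
than $d+w$. Finally $\mathrm d\psi_n(E_{pq})$ equals $2\pi\ii\epsilon$ if $q=p+1$,
and $0$ otherwise. What remains is
\[
 2\pi\ii\epsilon\sum_pu_{l,p+1}(u^{-1})_{pk}\cdot y^{\mathbf u}
 =2\pi\ii\epsilon\,x_{lk}\cdot y^{\mathbf u}.
\]
The computation in the second factor is the same, with $-\epsilon$ in place of
$\epsilon$. This proves the first assertion.

The matrix $x$ has ones on the subdiagonal and zeros below it. If $\mathbf e$ is
the first basis vector, then the columns of $u$ are
$\mathbf e,x\mathbf e,\dots,x^{n-1}\mathbf e$, and these involve only the first
$n-1$ columns of $x$. So the entries of $u$ are polynomials in the $x_{lk}$ with
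$l\leq k\leq n-1$. The same holds for $u'$ and $x'$, which proves the second
assertion.
\end{proof}

\subsection{Integration by parts}
Put $\bar B:=\RB_{n-1}(\K)\subset H$. It embeds in $N_H\backslash H$ as an open
subset of full measure, and the invariant measure restricts to a right Haar
measure $\mathrm db$. Put
\[
 \omega_s(h):=(\eta\sgn^j)(\det h)\,\abs{\det h}_\K^{s-\frac12}.
\]
Call $f\in\pi_{0_n}$ a \emph{test vector} if $W_f|_{\bar B}$ has compact support.
By (A3), every function in $C_c^\infty(\bar B)$ arises in this way.

\begin{prp}\label{parts}
Let $y\in\CY_d$. There are functionals $\ell_0,\dots,\ell_d$ on $\pi_{0_{n-1}}$,
with
\[
 \ell_d=(2\pi\ii)^{-d}\sym_d(y)(z)\cdot\lambda_{0_{n-1}},
\]
such that for all $s\in\C$, all test vectors $f$ and all $f'\in\pi_{0_{n-1}}$,
\[
 \int_{\bar B}y\big(b(f\otimes f')\big)\,\omega_s(b)\od b
 =\int_{\bar B}W_f(b)\sum_{a=0}^ds^a\ell_a(bf')\,\omega_s(b)\od b ,
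\]
and both integrands have compact support.
\end{prp}

\begin{proof}
By Lemma~\ref{symbol}, $\CY_d$ is spanned modulo $\CY_{d-1}$ by functionals
\[
 y=\lambda_{\xi_0}\circ B_1\cdots B_q\,A_1\cdots A_r
\]
of total weight $d$, where each $B_i$ is some $B^\iota_{kl}$ and each $A_i$ is some
$A^\iota_{kl}$. By linearity and induction on $d$, we may assume that $y$ has this
form.

Write $\lambda_{\xi_0}\circ B_1\cdots B_q=\lambda_{0_n}\otimes\ell$. The $A_i$ lie
in the complexified Lie algebra of $\bar B$. So the function
$b\mapsto y(b(f\otimes f'))$ is obtained from the compactly supported function
$W_f(b)\ell(bf')$ by taking left derivatives along them. Left translation
multiplies the measure $\omega_s(b)\,\mathrm db$ by a character of $\bar B$.
Integration by parts therefore gives
\[
 \int_{\bar B}y\big(b(f\otimes f')\big)\omega_s(b)\od b
 =\theta_s(A_1)\cdots\theta_s(A_r)\int_{\bar B}W_f(b)\ell(bf')\omega_s(b)\od b,
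\]
where $\theta_s(A^\iota_{kl})=0$ for $k>l$, and $\theta_s(A^\iota_{kk})=-s+c_k$
with constants $c_k$. We define the $\ell_a$ by
$\sum_as^a\ell_a=\theta_s(A_1)\cdots\theta_s(A_r)\,\ell$. Then
$\ell_d=(-1)^d\lambda_{0_{n-1}}$ if $q=0$ and all the $A_i$ are diagonal, and
$\ell_d=0$ otherwise.

It remains to evaluate the symbol at $z$. There $x'=e_{n-1}$, while $x$ acts on
polynomials of degree at most $n-2$ as multiplication by $T-\epsilon$. Hence
$m(A^\iota_{kk})(z)=-2\pi\ii$, and all the other $m(X)$ vanish at $z$. Thus
$\sym_d(y)(z)$ is $(-2\pi\ii)^d$ in the first case and $0$ otherwise, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{arch}}
Write $\phi:=\phi_{\xi,j}$, viewed as a vector of $F_\xi$, and put
\[
 y:=(\phi\otimes\lambda_\xi)\circ\jmath_\xi,\qquad\text{so that}\qquad
 y^{\mathbf u}=(\mathbf u^{-1}\phi\otimes\lambda_\xi)\circ\jmath_\xi .
\]
Grade $F_\xi$ by the weights of $\tau$. The vector $\phi$ has weight
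$-j\frac{n(n-1)}2[\K:\R]$. The largest weight is
$\sum_\iota\sum_i(n-i)(\mu_i^\iota+\nu_i^\iota)$, and its weight space is
$\C v_\xi$. By \eqref{D} these two weights differ by $D$. The degree $a$ part of
the polynomial $\mathbf u\mapsto\mathbf u^{-1}\phi$ takes values in the weight
space $a$ steps above that of $\phi$. So this polynomial has degree at most $D$,
and its part of degree $D$ is $\phi(\mathbf uv_\xi^\vee)\,v_\xi$. By
Proposition~\ref{trans} and Lemma~\ref{phi},
\begin{equation}\label{top}
 y\in\CY_D\qquad\text{and}\qquad\sym_D(y)(z)=\phi(zv_\xi^\vee)=1 .
\end{equation}

Both sides of Theorem~\ref{arch} lie in $\Hom_H(\pi_{\xi_0},\omega_s^{-1})$. By
(A1) and (A2) there is a function $\Xi$ on $\C$ such that
\[
 \big(\phi\otimes\oZ_\xi^\circ(\cdot,s+j,\eta)\big)\circ\jmath_\xi
 =\Xi(s)\,\oZ_{\xi_0}^\circ(\cdot,s,\eta\sgn^j).
\]
It is entire: near any point it is a quotient of two entire functions whose
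denominator does not vanish at that point.

Take $\operatorname{Re}s$ large and multiply by $\oL(s+j,\pi_\mu\times\pi_\nu)$.
Since $\phi\circ h=\delta(h)^j\phi$ for $h\in H$, we obtain
\[
 \int_{N_H\backslash H}y\big(h(f\otimes f')\big)\omega_s(h)\od h
 =\Xi(s)Q(s)\int_{N_H\backslash H}W_f(h)\lambda_{0_{n-1}}(hf')\,\omega_s(h)\od h .
\]
Let $f$ be a test vector and apply Proposition~\ref{parts} to the left side. As
$W_f|_{\bar B}$ is an arbitrary element of $C_c^\infty(\bar B)$, it follows that
\[
 \sum_{a=0}^Ds^a\ell_a=\Xi(s)Q(s)\,\lambda_{0_{n-1}} .
\]
By \eqref{top}, $\ell_D=(2\pi\ii)^{-D}\lambda_{0_{n-1}}$. So the entire function
$\Xi Q$ is a polynomial with leading term $(s/2\pi\ii)^D$. By Lemma~\ref{Lfactor},
$\Xi(s)\to\ii^{-D}$ as $s\to\infty$. Liouville's theorem gives $\Xi=\ii^{-D}$.
\qed

\section{The non-archimedean period relation}\label{s:fin}

We return to the number field $\rk$. Let $\psi$ be the character of
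$\rk\backslash\A$ with archimedean components \eqref{psi}, and define $\psi_m$ on
$\RN_m(\A)$ by the same formula as before. For $\sigma\in\Aut(\C)$, let
$t_\sigma\in\widehat\Z^\times$ be the value of the cyclotomic character, so that
$\sigma(\psi(x))=\psi(t_\sigma x)$ for $x\in\A_f$. We realize $\Pi_f$ and
$\Sigma_f$ in their Whittaker models. For a Whittaker function $W$ on
$\GL_m(\A_f)$ put
\[
 \sg W(g):=\sigma\big(W(\mathbf t_mg)\big),\qquad
 \mathbf t_m:=\diag(t_\sigma^{1-m},\dots,t_\sigma^{-1},1).
\]
Then $W\mapsto\sg W$ maps $\Pi_f$ onto $\sg\Pi_f$, and likewise for $\Sigma_f$.

For a smooth character $\omega$ of $\A_f^\times$, choose $c\in\A_f^\times$ such
that at each finite place $v$ the conductor of $\psi_v$ is $c_v$ times that of
$\omega_v$. We use the same $c$ for all conjugates of $\omega$. The Gauss sum is
\begin{equation}\label{gauss}
 \CG(\omega):=\int_{\widehat\CO_\rk^\times}\omega(x)^{-1}\psi(cx)\od x\in\C^\times,
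\end{equation}
where the total volume is one. For a Hecke character we take the Gauss sum of its
finite part. The substitution $x\mapsto t_\sigma^{-1}x$ shows that
\begin{equation}\label{gauss2}
 \sigma(\CG(\omega))=\sg\omega(t_\sigma)\,\CG(\sg\omega).
\end{equation}

At each finite place give the integral points of $\GL_{n-1}$ and of $\RN_{n-1}$
volume one. Let $\oZ^\circ_f$ be the product of the local Rankin-Selberg integrals
divided by their L-factors; on a pure tensor almost all factors equal $1$. For
$W\in\Pi_f$ and $W'\in\Sigma_f$ put
\[
 \CP_f(W,W'):=\CG(\chi_\Sigma)\,\CG(\chi)^{\frac{n(n-1)}2}\,
 \oZ_f^\circ(W\otimes W',\tfrac12+j,\chi),
\]
and let $\sg\CP_f$ be the same form for $(\sg\Pi,\sg\Sigma,\sg\chi)$. The following
computation goes back to \cite{Har,Mah,Rag1}.

\begin{prp}\label{fin}
The form $\CP_f$ is nonzero, and $\sigma(\CP_f(W,W'))=\sg\CP_f(\sg W,\sg W')$.
\end{prp}

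\begin{proof}
Fix a finite place $v$ with residue field of order $q$, and put $X=q^{\frac12-s}$.
The local integral $\oZ(W,W',\chi)$ is a Laurent series in $X$. Each coefficient
is the integral of a locally constant compactly supported function against a
rational measure, so it is a finite sum. In the integral for the conjugate data,
substitute $h\mapsto t_\sigma\mathbf t_{n-1}^{-1}h$. This preserves the measure and
$\abs{\det h}$, and $\mathbf t_n=\diag(t_\sigma^{-1}\mathbf t_{n-1},1)$. We get
\begin{equation}\label{series}
 \oZ(\sg W,\sg W',\sg\chi)=
 \sigma\Big(\big(\chi_{\Sigma,v}\,\chi_v^{\frac{n(n-1)}2}\big)(t_\sigma)\cdot
 \oZ(W,W',\chi)\Big),
\end{equation}
where $\sigma$ acts on the coefficients of the series.

By \cite[Theorem 2.7]{JPSS}, the local integrals span $P(X)^{-1}\C[X^{\pm1}]$,
where $P$ is a polynomial with $P(0)=1$ and $P^{-1}$ is the L-factor. So
\eqref{series} shows that $\sigma(P)^{-1}$ is the L-factor of the conjugate data.
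Hence \eqref{series} also holds for the normalized integrals. These are Laurent
polynomials spanning $\C[X^{\pm1}]$. Evaluate them at the rational number
$X=q^{-j}$, take the product over $v$, and use \eqref{gauss2}.
\end{proof}

\section{Whittaker periods}\label{s:per}

\subsection{Canonical generators}
For a weight $\mu\in(\Z^m)^{\CE_\rk}$, we define $\CR(\mu)$, $v_\mu$, $\jmath_\mu$,
$\phi_{\xi,j}$ and $\oZ^\circ_\xi$ by taking tensor products over the archimedean
places. Each $\pi_\mu\in\CR(\mu)$ is realized in its Whittaker model, with
$\lambda_\mu$ the evaluation at $1$. Let $K_m\subset\GL_m(\rk_\infty)$ be the
standard maximal compact subgroup. Put
$b_m:=r_1\lfloor m^2/4\rfloor+r_2\binom m2$, where $\rk$ has $r_1$ real and $r_2$
complex places, and
\[
 \CH(\pi_\mu):=\oH^{b_m}\big(\mathfrak{gl}_m(\rk_\infty),\R_+^\times K_m^0;\,
 F_\mu^\vee\otimes\pi_\mu\big)\otimes\sgn_\infty^{\frac{(m-1)(m-2)}2}.
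\]
This is a representation of $K_m/K_m^0$, whose characters are the quadratic
characters of $\rk_\infty^\times$. By \cite[Lemma 3.14]{Clo}, it contains each of
them once if $m$ is even. If $m$ is odd it is the single character
$\varepsilon_{\pi_\mu}\sgn_\infty^{(m-1)(m-2)/2}$, where $\varepsilon_{\pi_\mu}$ is
the central character of $F_\mu^\vee\otimes\pi_\mu$. So each $\varepsilon$ occurs
for exactly one $\pi_\mu\in\CR(\mu)$, on a line that we denote by
$\CH_\mu[\varepsilon]$.

Fix once and for all an invariant orientation of every $\GL_m(\rk_\infty)/K_m^0$.
(This trivializes the orientation lines used in \cite{LLS}.) For $m=n-1$ this
space has dimension $b_n+b_{n-1}$. Choose a positive generator $\mathbf w$ of the
top exterior power of its tangent space at the base point. Give
$\GL_{n-1}(\rk_\infty)$ the Haar measure whose push-forward assigns volume one to
$\mathbf w$, and give $\RN_{n-1}(\rk_\infty)$ the measure of
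Remark~\ref{measures}.

Let $\alpha\in\CH(\pi_\mu)$ and $\beta\in\CH(\pi_\nu)$ be represented by cocycles,
let $j$ be balanced, and let $\eta$ be a quadratic character of
$\rk_\infty^\times$. The \emph{modular symbol at infinity} is
\[
 \CP_\infty(\alpha,\beta;j,\eta):=
 \big(\phi_{\xi,j}\otimes\oZ_\xi^\circ(\cdot,\tfrac12+j,\eta)\big)
 \big((\alpha\wedge\beta)(\mathbf w)\big).
\]
It depends neither on $\mathbf w$ nor on the cocycles. Sun's theorem \cite{Sun},
for trivial coefficients, says that $\CP_\infty(\cdot,\cdot\,;0,1)$ is nonzero on
$\CH_{0_n}[\varepsilon]\times\CH_{0_{n-1}}[\varepsilon]$ for all $n\ge 2$ and all
$\varepsilon$. Following \cite[Section 6.1]{LLS}, let $\kappa_{0_1,\varepsilon}$ be
the class of the function $\varepsilon$, and define generators
$\kappa_{0_m,\varepsilon}\in\CH_{0_m}[\varepsilon]$ and
$\kappa_{\mu,\varepsilon}\in\CH_\mu[\varepsilon]$ by
\[
 \CP_\infty(\kappa_{0_m,\varepsilon},\kappa_{0_{m-1},\varepsilon};0,1)=1
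 \quad(m\geq2),\qquad
 \kappa_{\mu,\varepsilon}:=\jmath_\mu(\kappa_{0_m,\varepsilon}).
\]

\begin{prp}\label{inf}
If $\varepsilon\varepsilon'=\eta\sgn_\infty^j$, then
$\CP_\infty(\kappa_{\mu,\varepsilon},\kappa_{\nu,\varepsilon'};j,\eta)
=\Omega_{\mu,\nu,j}^{-1}$.
\end{prp}

\begin{proof}
Put $\theta:=\varepsilon\varepsilon'$. Apply Theorem~\ref{arch} with $s=\frac12$ at
each archimedean place. By \eqref{D}, the left side equals
\[
 \Omega_{\mu,\nu,j}^{-1}\cdot
 \CP_\infty(\kappa_{0_n,\varepsilon},\kappa_{0_{n-1},\varepsilon'};0,\theta).
\]
Multiplication of Whittaker functions by $\theta\circ\det$ induces isomorphisms
$T_\theta:\CH_{0_m}[\gamma]\to\CH_{0_m}[\gamma\theta]$ for all quadratic characters
$\gamma$. By Lemma~\ref{Lfactor} it does not change the L-factors. Hence
\[
 \CP_\infty(T_\theta\alpha,T_\theta\beta;0,1)=\CP_\infty(\alpha,\beta;0,1),\qquad
 \CP_\infty(\alpha,\beta;0,\theta)=\CP_\infty(\alpha,T_\theta\beta;0,1).
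\]
The first identity gives $T_\theta\kappa_{0_m,\gamma}=\kappa_{0_m,\gamma\theta}$ by
induction on $m$. The second then gives
$\CP_\infty(\kappa_{0_n,\varepsilon},\kappa_{0_{n-1},\varepsilon'};0,\theta)
=\CP_\infty(\kappa_{0_n,\varepsilon},\kappa_{0_{n-1},\varepsilon};0,1)=1$.
\end{proof}

\subsection{Definition of the periods}
Put $\CX_m:=\R_+^\times\GL_m(\rk)\backslash\GL_m(\A)/K_m^0$. The representation
$F_\mu^\vee$ of $\GL_m(\rk)$ defines a local system at each finite level, and
cohomology of $\CX_m$ means the direct limit over the levels. Put
$\sg\mu:=(\mu^{\sigma^{-1}\circ\iota})_\iota$. There is a unique $\sigma$-linear
$\GL_m(\rk)$-map $\sigma:F_\mu^\vee\to F_{\sg\mu}^\vee$ sending $v_\mu^\vee$ to
$v_{\sg\mu}^\vee$. It induces $\sigma$-linear maps on cohomology, with or without
compact supports.

In this subsection $\Pi$ is any tamely isobaric regular algebraic representation
of $\GL_m(\A)$, with coefficient system $F_\mu$. Then $\Pi_\infty\in\CR(\mu)$.
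Realize $\Pi$ in the automorphic forms, by Eisenstein series if it is not
cuspidal. Identify $W\otimes W_\infty\in\Pi_f\otimes\Pi_\infty$ with the form whose
Whittaker coefficient is $W\cdot W_\infty$, where $\RN_m(\rk)\backslash\RN_m(\A)$
has volume one. A cocycle $\alpha$ with values in $F_\mu^\vee\otimes\Pi$ gives the
closed differential form $g\mapsto g_\infty\cdot\alpha(g)$, and so we have a map
\[
 \cl_\Pi:\Pi_f\otimes\CH(\Pi_\infty)\to\oH^{b_m}(\CX_m,F_\mu^\vee).
\]

\begin{dfn}\label{periods}
Let $\varepsilon$ occur in $\CH(\Pi_\infty)$. The \emph{Whittaker periods} are a
family of numbers $\Omega_\varepsilon(\Pi')\in\C^\times$, indexed by the conjugates
$\Pi'$ of $\Pi$, such that for all $\sigma\in\Aut(\C)$ and $W\in\Pi_f$,
\begin{equation}\label{per}
 \sigma\left(\frac{\cl_\Pi(W\otimes\kappa_{\mu,\varepsilon})}
 {\Omega_\varepsilon(\Pi)}\right)
 =\frac{\cl_{\sg\Pi}(\sg W\otimes\kappa_{\sg\mu,\varepsilon})}
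 {\Omega_\varepsilon(\sg\Pi)} .
\end{equation}
\end{dfn}

This is the definition of \cite[Section 6.3]{LLS}. It rests on the following known
facts, which the statement of Theorem~\ref{main} presupposes. The representation
$\sg\Pi$ has coefficient system $F_{\sg\mu}$, and the same characters
$\varepsilon$ occur for it as for $\Pi$. The map $\cl_\Pi$ is injective, and
$\sigma$ carries the $\varepsilon$-part of its image onto the $\varepsilon$-part
of the image of $\cl_{\sg\Pi}$. Comparing rational structures then gives the
family, uniquely up to $\Q(\Pi)^\times$. See \cite[Section 3]{Clo} and
\cite[Definition/Proposition 3.3]{RS} for cusp forms, and \cite[Section 1]{G} and
\cite[Section 1]{GL} for Eisenstein series. Our proof applies to any family that
satisfies \eqref{per}.

\section{Modular symbols and the proof of Theorem~\ref{main}}\label{s:glob}

Let $\Pi$, $\Sigma$, $\chi$ and $j$ be as in Theorem~\ref{main}.

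\subsection{The global modular symbol}
Cusp forms decrease rapidly, so $\cl_\Pi$ has a canonical lift to cohomology with
compact supports \cite[Section 5]{Bo}. We denote the lift by $\cl_\Pi$ as well.
The identity \eqref{per} remains true for it, by the usual Manin-Drinfeld
argument. Indeed, the difference of the two sides defines a $\GL_n(\A_f)$-map from
$\sg\Pi_f$ to the kernel of $\oH_c^{b_n}\to\oH^{b_n}$, which is a quotient of the
cohomology of the Borel-Serre boundary. Each irreducible subquotient of the latter
occurs in a representation induced from an automorphic representation of a proper
Levi subgroup (\cite{Fr}, and compare \cite[Section 3]{Clo}). The finite part of a
cuspidal representation does not occur in this way \cite[Theorem 4.4]{JS}. So the
difference is zero.

Put $\widetilde\CX:=\GL_{n-1}(\rk)\backslash\GL_{n-1}(\A)/K_{n-1}^0$. At each small
enough level $K_f$ this is an oriented manifold of dimension $b_n+b_{n-1}$. It maps
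properly to $\CX_n$, and it maps to $\CX_{n-1}$. With
$\delta=\otimes_{\iota\in\CE_\rk}\det$, the function
\[
 c_\chi(h):=\chi(\det h)\abs{\det h}_\A^j\,\delta(h_\infty)^{-j}
 =\chi(\det h)\sgn_\infty(\det h_\infty)^j\abs{\det h_f}_\A^j
\]
is a locally constant section of the local system $\delta^{-j}$ on
$\widetilde\CX$. For $a\in\oH_c^{b_n}(\CX_n,F_\mu^\vee)$ and
$a'\in\oH^{b_{n-1}}(\CX_{n-1},F_\nu^\vee)$, pull both back to $\widetilde\CX$ and
put
\[
 \CP(a,a'):=\operatorname{vol}(K_f)\int_{\widetilde\CX/K_f}
 c_\chi\cdot\phi_{\xi,j}(a\cup a'),
\]
for any sufficiently small $K_f$. Let $\sg\CP$ be the same pairing for $\sg\mu$,
$\sg\nu$ and $\sg\chi$.

We have $\sigma\circ c_\chi=c_{\sg\chi}$ and $\operatorname{vol}(K_f)\in\Q$. Since
$z$ has rational entries, the uniqueness in Lemma~\ref{phi} gives
$\sigma\circ\phi_{\xi,j}=\phi_{\sg\xi,j}\circ\sigma$. Pull-back, cup product and
evaluation on the fundamental class are defined over $\Z$. Therefore
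\begin{equation}\label{top-equiv}
 \sigma(\CP(a,a'))=\sg\CP(\sigma a,\sigma a').
\end{equation}

Next we compute $\CP$ on automorphic classes. If $\varphi\in\Pi$ and
$\varphi'\in\Sigma$ correspond to $W\otimes W_\infty$ and $W'\otimes W'_\infty$,
then the unfolding of the Rankin-Selberg integral \cite[page 796]{JS} gives, for
all $s\in\C$,
\begin{multline*}
 \int_{\GL_{n-1}(\rk)\backslash\GL_{n-1}(\A)}
 \varphi(\diag(h,1))\varphi'(h)\chi(\det h)\abs{\det h}_\A^{s-\frac12}\od h\\
 =\oL(s,\Pi\times\Sigma\times\chi)\cdot\oZ_f^\circ(W\otimes W',s,\chi)\cdot
 \oZ_\xi^\circ(W_\infty\otimes W'_\infty,s,\chi_\infty).
\end{multline*}
Here we use that our local measures on $\RN_{n-1}$ multiply to the measure with
$\operatorname{vol}(\RN_{n-1}(\rk)\backslash\RN_{n-1}(\A))=1$.

The pairing $\CP$ may be computed with a rapidly decreasing form for $a$ and a form
of moderate growth for $a'$ \cite[Section 5]{Bo}. Take
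$a=\cl_\Pi(W\otimes\alpha)$ and $a'=\cl_\Sigma(W'\otimes\beta)$, and view
$(\alpha\wedge\beta)(\mathbf w)$, tensored with $W\otimes W'$, as an
$F_\xi^\vee$-valued function $\Phi$ on $\GL_{n-1}(\A)$. The integrand of $\CP$ is
then
\[
 c_\chi(h)\,\phi_{\xi,j}(h_\infty\Phi(h))
 =\phi_{\xi,j}(\Phi(h))\,\chi(\det h)\abs{\det h}_\A^j .
\]
So the unfolding formula at $s=\frac12+j$ gives
\begin{equation}\label{unfold}
 \CP(a,a')=\oL(\tfrac12+j,\Pi\times\Sigma\times\chi)\cdot
 \oZ_f^\circ(W\otimes W',\tfrac12+j,\chi)\cdot
 \CP_\infty(\alpha,\beta;j,\chi_\infty).
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
The characters $\varepsilon_n$ and $\varepsilon_{n-1}$ occur in $\CH(\Pi_\infty)$
and $\CH(\Sigma_\infty)$ respectively, and their product is
$\chi_\infty\sgn_\infty^j$. By \eqref{unfold} and Proposition~\ref{inf},
\begin{equation}\label{final}
 \CP\left(\frac{\cl_\Pi(W\otimes\kappa_{\mu,\varepsilon_n})}
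 {\Omega_{\varepsilon_n}(\Pi)},\
 \frac{\cl_\Sigma(W'\otimes\kappa_{\nu,\varepsilon_{n-1}})}
 {\Omega_{\varepsilon_{n-1}}(\Sigma)}\right)
 =\oL_j^*(\Pi,\Sigma,\chi)\cdot\CP_f(W,W').
\end{equation}
The same identity holds for the conjugate data. Note here that $j$ is balanced for
$(\sg\mu,\sg\nu)$, that $\Omega_{\sg\mu,\sg\nu,j}=\Omega_{\mu,\nu,j}$, and that
$(\sg\chi)_\infty=\chi_\infty$.

By \eqref{per} and \eqref{top-equiv}, $\sigma$ carries the left side of
\eqref{final} to the left side of the conjugate identity, evaluated at $\sg W$ and
$\sg W'$. By Proposition~\ref{fin} it carries $\CP_f(W,W')$ to
$\sg\CP_f(\sg W,\sg W')$, and $W$, $W'$ can be chosen so that this number is
nonzero. Dividing, we obtain \eqref{recip}.

Finally, if $\sigma$ fixes $\Q(\Pi)\Q(\Sigma)\Q(\chi)$ pointwise, then
$(\sg\Pi,\sg\Sigma,\sg\chi)=(\Pi,\Sigma,\chi)$, and so $\sigma$ fixes
$\oL_j^*(\Pi,\Sigma,\chi)$ by \eqref{recip}. Hence this number lies in
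$\Q(\Pi)\Q(\Sigma)\Q(\chi)$. \qed

\end{document}
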